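\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[The Morse estimate for translated points]{A short proof of the Morse
estimate for translated points on Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Allais: if a self-map of a Zoll manifold
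$M$ is homotopic to the identity and its translated points are non-degenerate,
their number is at least the sum of the Betti numbers of the unit tangent
bundle $SM$. The proof uses neither string topology nor min-max values. It
counts geodesics of low Morse index with the help of the Lefschetz formula and
doubles the count by reversing time.
\end{abstract}
\maketitle

\section{Introduction}

In this article, we derive Allais' Morse estimate for translated points
\cite{All26} from classical facts about geodesics. A translated point of a
contactomorphism is a point at which the contact form is preserved and whose
image lies on its own Reeb orbit. Sandon \cite{San13} asked whether such points
obey lower bounds like those of the Arnol'd conjecture. Bounds of this kind
hold on real projective spaces \cite{San13}, on lens spaces \cite{GKPS,AllLens}
and on hypertight contact manifolds \cite{AFM15,MN18}, although they fail in
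general \cite{Can24}. Allais considered the contactomorphisms of a unit tangent
bundle induced by diffeomorphisms of the base. For these, the definitions make
sense without invertibility.

Let $M$ be a closed connected Riemannian manifold of dimension $n$. For
$p=(x,v)\in SM$, let $\gamma_p:\R\to M$ be the geodesic with initial velocity
$v$, and write $-p:=(x,-v)$. For a smooth map $f:M\to M$, let $\ud f^T$ be the
adjoint of $\ud f$ and $\ud^2f:=\nabla\ud f$.

\begin{definition}[\cite{All26}, in arc-length parametrization]
A point $p=(x,v)\in SM$ is a \emph{translated point} of $f$ with
\emph{time-shift} $t\in\R$ if
\begin{equation}\label{eq:tp}
  \gamma_p(t)=f(x),\qquad \ud f_x^T\cdot\dot\gamma_p(t)=v.
\end{equation}
It is \emph{non-degenerate} if, for each such $t>0$, no non-zero Jacobi field
$J$ along $\gamma_p$ satisfies
\begin{equation}\label{eq:nd}
  J(t)=\ud f_x\cdot J(0),\qquad
  \big(\ud^2f_x[J(0),\cdot\,]\big)^T\cdot\dot\gamma_p(t)
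  +\ud f_x^T\cdot\dot J(t)=\dot J(0).
\end{equation}
\end{definition}

Throughout, $M$ is \emph{Zoll}: every $\gamma_p$ is periodic, with the same
least period $\ell$. Each translated point is counted with its time-shift
modulo $\ell$; that is, we count the set $T(f)\subset SM\times\R/\ell\Z$ of
solutions of \eqref{eq:tp}.

\begin{thm}[{Allais \cite[Theorem~1.4]{All26}}]\label{thm:main}
Let $M$ be a Zoll manifold. Take $R=\Z$ when $M$ is orientable and $R=\Z/2\Z$
when it is not. If $f:M\to M$ is a smooth map homotopic to the identity whose
translated points are all non-degenerate, then $f$ has at least
\[
  N:=\sum_j\operatorname{rank}H_j(SM;R)
\]
translated points.
\end{thm}

The point $p$ determines its time-shift modulo $\ell$ when $f$ is a
diffeomorphism. It does so for every $f$ when the prime geodesics are simple.
Simplicity is often part of the definition of a Zoll manifold, and it is a
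hypothesis of the result of \cite{GH09} on which \cite{All26} relies (see
\cite[\S 2]{MS}). The proof in \cite{All26} takes the uniqueness of the
time-shift as given, so it also counts $T(f)$. Our bound on $\#T(f)$ does not
require simplicity.

To our knowledge, Allais' proof is the only earlier one. It extends the
filtered Chas--Sullivan product to spaces of paths twisted by $f$. It then
invokes the theorem of Goresky and Hingston \cite[Theorem~13.4]{GH09} on the
perfectness of the energy and on the loop product of a Zoll manifold, and it
concludes from the asymptotics of $N$ sequences of min-max values. The other
two results of \cite{All26}, on unbounded time-shifts and on the cup-length,
are not considered here.

We keep only the variational principle, which is due to Grove \cite{Gro73} and
was applied to translated points by Allais. The equations \eqref{eq:tp} are
invariant under $(p,t)\mapsto(-p,-t)$, so it suffices to find $N/2$ pairs of
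solutions. These pairs already appear in Morse index at most $n$. Suppose for
instance that $M$ is simply connected and $n$ is even, in which case
$N/2=\chi(M)-1$. Generically $f$ has at least $\chi(M)$ fixed points. They are
minima of the energy, so there are at least $\chi(M)-1$ mountain passes. It
remains to see that different mountain passes give different pairs, and this
follows from a dimension count (Lemma~\ref{lem:index}).

Besides standard Morse theory, we use the Lefschetz formula, the Gysin sequence
and the Bott--Samelson theorem on the topology of $M$
\cite{Bot54,Sam63,Bes78}. Comparing indices by cutting a geodesic and changing
the boundary conditions is a classical technique, see \emph{e.g.}
\cite{Bot56,BTZ82}. We have not found Lemma~\ref{lem:index}, or the count based
on it, in the literature.

\subsection*{Organization of the paper}
Section~\ref{se:var} sets up the Morse theory of the energy.
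Section~\ref{se:zoll} contains the index inequality and the proof of
Theorem~\ref{thm:main}.

\section{The variational principle}\label{se:var}

\subsection{The energy functional}
Following \cite{Gro73,All26}, consider the complete Hilbert manifold and the
functional
\[
  \Lambda_f:=\{c\in H^1([0,1],M)\ |\ c(1)=f(c(0))\},\qquad
  E(c):=\int_0^1\|\dot c\|^2\,\ud s.
\]
The functional $E$ satisfies the Palais--Smale condition on $\Lambda_f$
\cite[Theorem~2.4]{Gro73}. A tangent vector at $c$ is a field $U$ along $c$
with $U(1)=\ud f\cdot U(0)$, so the first variation formula reads
\[
  \tfrac12\,\ud E(c)\cdot U
  =\langle U(0),\ud f^T\cdot\dot c(1)-\dot c(0)\rangle
  -\int_0^1\langle U,\ddot c\rangle\,\ud s.
\]
Hence the critical points are the constant paths at the fixed points of $f$,
together with the paths
\[
  c(p,t):s\mapsto\gamma_p(st),\qquad
  \text{where $(p,t)$ solves \eqref{eq:tp} and $t\neq0$.}
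\]
We call the latter \emph{chords}. Note that $c(p,t)=c(-p,-t)$.

Let $(c_u)$ be a variation of a critical point $c$ in $\Lambda_f$, with
variation field $U$ and acceleration
$A:=\frac{D}{\partial u}\partial_uc_u|_{u=0}$. Differentiating
$c_u(1)=f(c_u(0))$ twice gives $A(1)=\ud f\cdot A(0)+\ud^2f[U(0),U(0)]$. The
boundary term $[\langle A,\dot c\rangle]_0^1$ of the second variation formula
is therefore $\langle\ud^2f[U(0),U(0)],\dot c(1)\rangle$. After passing to arc
length, the Hessian at $c(p,t)$ is $2|t|$ times
\begin{equation}\label{eq:hess}
  Q_{p,t}(U):=I(U)+\sign(t)\,
  \big\langle\ud^2f[U(0),U(0)],\dot\gamma_p(t)\big\rangle .
\end{equation}
Here $U$ is an $H^1$ field along $\gamma_p$, defined between the times $0$ and
$t$, with $U(t)=\ud f\cdot U(0)$. The index form $I(U)$ is the integral of
$\|\dot U\|^2-\langle\mathcal R(U,\dot\gamma_p)\dot\gamma_p,U\rangle$ over the
interval on which $U$ is defined, $\mathcal R$ being the curvature tensor.

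For $t>0$, integration by parts shows that the kernel of $Q_{p,t}$ consists of
the Jacobi fields satisfying \eqref{eq:nd}. So all chords are non-degenerate
under the hypothesis of Theorem~\ref{thm:main}. At a fixed point $x$ the
Hessian is $2\int\|\dot U\|^2$. It is positive definite when $x$ is
non-degenerate, \emph{i.e.} when $1$ is not an eigenvalue of $\ud f_x$.

\subsection{Non-degeneracy and Morse inequalities}
Let $\mathcal J_p$ be the space of Jacobi fields $J$ along $\gamma_p$ for which
the affine function $\langle J,\dot\gamma_p\rangle$ is constant. These are the
variation fields of the families of unit speed geodesics. Thus
$\mathcal J_p\simeq T_pSM$ has dimension $2n-1$, and its elements are
$\ell$-periodic.

\begin{lem}\label{lem:generic}
It suffices to prove Theorem~\ref{thm:main} when the fixed points of $f$ are
non-degenerate.
\end{lem}

\begin{proof}
In charts, \eqref{eq:tp} is a system of $2n$ equations on the closed
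$2n$-manifold $SM\times\R/\ell\Z$. Take a solution, represented with $t>0$.
The linearized system in $(J,\tau)\in\mathcal J_p\times\R$ is \eqref{eq:nd},
with $J(t)+\tau\dot\gamma_p(t)$ in place of $J(t)$ in the first equation. By
\eqref{eq:tp},
\[
  \langle\ud f\cdot J(0),\dot\gamma_p(t)\rangle
  =\langle J(0),\dot\gamma_p(0)\rangle.
\]
This forces $\tau=0$, and it also forces any Jacobi field satisfying
\eqref{eq:nd} to lie in $\mathcal J_p$. So non-degeneracy means that every
solution of the system is regular. By compactness and the implicit function
theorem, $T(f)$ is finite, and a $C^2$-small perturbation of $f$ preserves both
this regularity and $\#T(f)$. We choose a perturbation whose graph is
transverse to the diagonal.
\end{proof}

From now on, $f$ is as in Theorem~\ref{thm:main} and has non-degenerate fixed
points. Then $E$ is a Morse function.

\begin{lem}\label{lem:morse}
Let $C$ be a component of $\Lambda_f$ containing exactly $r$ constant paths,
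and let $\beta_j(C)$ be its Betti numbers over a field. Then $C$ contains
\begin{enumerate}[\upshape(a)]
\item at least $\beta_j(C)$ chords of index $j$, for each $j\geq1$;
\item at least $r-1+\beta_1(C)$ chords of index $1$;
\item at least $1+\beta_1(C)$ chords of index at most $1$, provided $r\neq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m_j$ be the number of critical points of index $j$ in $C$. The Morse
inequalities \cite{Pal63} give $m_j\geq\beta_j(C)$ and
$m_1\geq m_0-1+\beta_1(C)$. Constant paths have index $0$, so (a) and (b)
follow. If $r\geq2$, then (b) implies (c). If $r=0$, a minimizer of $E$ on $C$
is a chord of index $0$, and (a) implies (c).
\end{proof}

\section{The Zoll case}\label{se:zoll}

\subsection{Conjugate points and topology}
Assume $n\geq2$. Let $b$ be the number of times in $(0,\ell]$ conjugate to $0$
along $\gamma_p$, counted with multiplicity. Normal Jacobi fields are
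$\ell$-periodic. Hence, for $k\geq1$, the interval $(0,k\ell]$ contains $kb$
conjugate times, and $k\ell$ has multiplicity $n-1$. In particular
$b\geq n-1$. By the Morse index theorem \cite[\S15]{Mil63}, the arc
$\gamma_p|_{[0,\ell]}$ with fixed ends has index $\lambda:=b-(n-1)$. Its
nullity is constant and $SM$ is connected, so $b$ does not depend on $p$.

\begin{prop}[Bott--Samelson]\label{prop:BS}
A Zoll manifold of dimension $n\geq2$ is of one of the following types.
\begin{enumerate}[\upshape(1)]
\item $M$ is simply connected, $n$ is even and $H^{\mathrm{odd}}(M;\Q)=0$.
\item $M$ is a simply connected rational homology sphere, $n$ is odd and $b>n$.
\item $\pi_1(M)=\Z/2\Z$ is generated by any prime closed geodesic, and $M$ has
the Betti numbers of $\RP^n$ over $\Q$ and over $\Z/2\Z$.
\end{enumerate}
\end{prop}

When the prime geodesics are simple, this follows from
\cite[Theorem~7.23]{Bes78}. That theorem says that $M$ has the homotopy type of
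$\RP^n$ if $\lambda=0$, and that otherwise $M$ is simply connected with
cohomology ring generated by one class of degree $\lambda+1$. In the latter
case, $n$ odd gives $\lambda=n-1$ and $b=2n-2>n$. In the former, the prime
geodesics are non-contractible, because they are freely homotopic to each other
and some closed geodesic is non-contractible. Section~\ref{se:nonsimple}
removes the simplicity assumption.

\subsection{The index inequality}
Two chords are \emph{$k$-related}, for an integer $k\geq1$, if they can be
written as $c(p,t)$ and $c(p,t-k\ell)$. They are \emph{unrelated} if they are
distinct and there is no such $k$.

\begin{lem}\label{lem:index}
If two chords of indices $i$ and $i'$ are $k$-related, then
\[
  \max(i,i')\geq kb\qquad\text{or}\qquad i+i'>kb.
\]
\end{lem}

\begin{proof}
Write the chords as $c(p,t)$ and $c(p,t')$, with $p=(x,v)$ and $t'=t-k\ell$.
If $t$ and $t'$ have the same sign, one chord is longer than $k\ell$. On fields
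vanishing at both ends, its form \eqref{eq:hess} equals $I$, which has index at
least $kb$ by the Morse index theorem.

Suppose that $t'<0<t$, and set $w:=\dot\gamma_p(t)=\dot\gamma_p(t')$. By the
index theorem, there is a space $\mathcal N$ of normal fields on $[t',t]$,
vanishing at both ends, which has dimension $kb-(n-1)$ and on which $I$ is
negative definite. If $J\in\mathcal J_p$ and $U(t')=U(t)$, then
$I(J,U)=[\langle\dot J,U\rangle]_{t'}^t=0$ by periodicity. So the sum
$\mathcal N+\mathcal J_p$ is direct, it has dimension $kb+n$, and $I\leq0$ on
it.

For $U\in\mathcal N\oplus\mathcal J_p$, the function
$\langle U,\dot\gamma_p\rangle$ is constant, and \eqref{eq:tp} gives
\[
  \langle U(t)-\ud f\cdot U(0),w\rangle
  =\langle U(t),w\rangle-\langle U(0),v\rangle=0.
\]
The condition $U(t)=\ud f\cdot U(0)$ thus amounts to $n-1$ linear equations.
It defines a subspace $\mathcal V\subset\mathcal N\oplus\mathcal J_p$ of
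dimension at least $kb+1$.

Cut $U\in\mathcal V$ at time $0$. Since $U(t')=U(t)=\ud f\cdot U(0)$, the two
pieces lie in the domains of $Q_{p,t}$ and $Q_{p,t'}$. The terms of
\eqref{eq:hess} involving $\ud^2f$ cancel, so
\[
  Q_{p,t}(U|_{[0,t]})+Q_{p,t'}(U|_{[t',0]})=I(U)\leq0.
\]
The form $Q_{p,t}\oplus Q_{p,t'}$ is non-degenerate, hence positive definite on
a subspace of codimension $i+i'$. That subspace meets the image of
$\mathcal V$ only in $0$, and therefore $i+i'\geq kb+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If $n=1$, then $M=\R/\ell\Z$ and $N=4$. The points $(x,\pm1)$ are translated
exactly when $f'(x)=1$. This happens for at least two values of $x$, because
$f(x)-x$ lifts to a periodic real function.

Let $n\geq2$. A chord $c(p,t)$ gives two distinct elements $(p,t)$ and
$(-p,-t)$ of $T(f)$, and unrelated chords give disjoint pairs. \emph{It is
therefore enough to find $N/2$ pairwise unrelated chords.}

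Let $\F=\Q$ if $M$ is orientable and $\F=\Z/2\Z$ otherwise, and put
$\chi:=\chi(M)$. The Gysin sequence of $SM\to M$ gives
\begin{equation}\label{eq:gysin}
  \frac N2=
  \begin{cases}
    \dim H_*(M;\F)-1&\text{if $\chi\neq0$ in $\F$,}\\
    \dim H_*(M;\F)&\text{if $\chi=0$ in $\F$.}
  \end{cases}
\end{equation}
By the Lefschetz formula, the local degrees $\pm1$ of the fixed points of $f$
add up to $\chi$. Fix a smooth homotopy from the identity to $f$, and let
$h_x\in\Lambda_f$ be the path followed by $x$. The map $x\mapsto h_x$ is a
section of $\ev:\Lambda_f\to M$, $c\mapsto c(0)$. If $M$ is simply connected,
every $c\in\Lambda_f$ is homotopic to $h_{c(0)}$ with fixed ends, so
$\Lambda_f$ is connected. We go through the three types of
Proposition~\ref{prop:BS}.

\medskip\noindent\emph{Type} (1).
Here $N/2=\chi-1$. As $f$ has at least $\chi$ fixed points,
Lemma~\ref{lem:morse}(b) provides $\chi-1$ chords of index $1$. If $n=2$, only
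one chord is needed. If $n\geq4$, then $b\geq3$, and the chords are pairwise
unrelated by Lemma~\ref{lem:index}.

\medskip\noindent\emph{Type} (2).
Here $N/2=2$. As $\chi=0$, the number of fixed points is not $1$, so
Lemma~\ref{lem:morse}(c) provides a chord of index at most $1$. Since $\ev$ has
a section, $H_n(\Lambda_f;\Q)\neq0$, and there is also a chord of index $n$.
These two chords are unrelated by Lemma~\ref{lem:index}, because $b\geq n+1$.

\medskip\noindent\emph{Type} (3).
By \eqref{eq:gysin}, $N/2=n$ for $n$ even and $N/2=2$ for $n$ odd, so $n$
chords will do. Let $C$ be the open and closed set of paths $c\in\Lambda_f$
that are not homotopic to $h_{c(0)}$ with fixed ends. Define $\sigma:SM\to C$
by sending $p=(x,v)$ to the loop $\gamma_p|_{[0,\ell]}$ followed by $h_x$.
Every $c\in C$ is homotopic with fixed ends to some $\sigma(p)$, so $C$ is a
component of $\Lambda_f$. The composition $\ev\circ\sigma$ is the projection
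$SM\to M$, which is onto in mod $2$ homology in degrees less than $n$. Hence
$\beta_j(C)\geq1$ over $\Z/2\Z$ for $0\leq j\leq n-1$.

Lift the homotopy to the double cover of $M$, starting from the identity and
ending at a map $F$, and let $\theta$ be the deck involution. The fixed points
of $\theta\circ F$ are the lifts of those fixed points of $f$ whose constant
path lies in $C$, and a lift has the same local degree as its projection. These
degrees add up to $0$, since $\theta\circ F$ is homotopic to the fixed point
free map $\theta$. So the number of constant paths in $C$ is not $1$.

By Lemma~\ref{lem:morse}, $C$ now contains two chords of index at most $1$, and
one of each index $2,\dots,n-1$. Suppose that two of these $n$ chords are
$k$-related. They have the same ends and both lie in $C$, so they are homotopic
with fixed ends. They differ by $k$ turns of a prime closed geodesic, so $k$ is
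even and $kb\geq2n-2$. Both indices are at most $n-1$, which contradicts
Lemma~\ref{lem:index}. \qed

\subsection{Geodesics with self-intersections}\label{se:nonsimple}
This last subsection is needed only if the prime geodesics are allowed to be
non-simple. We use the rational Bott--Samelson theorem
\cite[Theorem~7.37]{Bes78}: if a closed simply connected manifold has a periodic
geodesic flow, its rational cohomology algebra is generated by one element.

\begin{proof}[Proof of Proposition~\ref{prop:BS} without simplicity]
We first observe that \emph{if $b=n-1$ and $n\geq3$, then $\pi_1(M)\neq0$ and
$\pi_j(M)=0$ for $2\leq j<n$.} Indeed, the conjugate times are then the
multiples of $\ell$. So the space of paths between two distinct points is
homotopy equivalent to a complex whose cells have dimensions divisible by $n-1$
\cite[Theorem~17.3]{Mil63}. Two complementary arcs of a closed geodesic give
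two $0$-cells. The complex is therefore disconnected, with $(n-2)$-connected
components.

Suppose that $\pi_1(M)\neq0$. A shortest loop in a non-trivial free homotopy
class is a closed geodesic without interior conjugate points. It is thus prime,
and $b=n-1$. The loops $\gamma_p|_{[0,\ell]}$, $p\in S_xM$, all represent the
same $g\in\pi_1(M,x)$, and replacing $p$ by $-p$ shows that $g^2=1$. As $SM$ is
connected, every non-trivial element is conjugate to $g$ and so has order $2$.
Hence $\pi_1(M)$ is abelian and equals $\{1,g\}$. The double cover is a
homotopy sphere, by the observation if $n\geq3$ and by the classification of
surfaces if $n=2$. This gives type (3).

Suppose that $\pi_1(M)=0$. If $n$ is even, the generator of $H^*(M;\Q)$ has
even degree, which gives type (1). If $n$ is odd, the generator has odd degree,
so $M$ is a rational homology sphere, and $b\geq n$ by the observation. It
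remains to see that $b$ is even, a special case of Wilking's index parity
\cite{Wil01}. Orient $M$, and let $J_1,\dots,J_{n-1}$ be a basis of the normal
Jacobi fields along $\gamma_p$ vanishing at $0$. The function
$\det(\dot\gamma_p,J_1,\dots,J_{n-1})$ is $\ell$-periodic. Its zeros in
$(0,\ell]$ are the conjugate times, and the order of each zero is its
multiplicity, by the identity
$\langle\dot J_i,J_j\rangle=\langle J_i,\dot J_j\rangle$. A periodic function
changes sign an even number of times per period, so $b$ is even. Thus $b>n$,
which gives type (2).
\end{proof}

\end{document}
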